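# Almost periodicity, mean equicontinuity and bounded complexity: a short proof by averaging projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tao Yu proved that, in any measure-preserving system, a function in $L^2$ is almost periodic if and only if it is mean equicontinuous, if and only if it has bounded complexity. We give a proof of about one page. A cover by $k$ balls defines a projection of rank at most $k$. Averaging its conjugates over time and taking a weak limit gives a compact operator that commutes with the dynamics and nearly fixes the function. This settles the hard direction without any ergodic theorem, spectral theory or counting argument. The converse is one application of the maximal inequality. The method also shows that $k$ balls yield an approximation by $k$ eigenfunctions.

## 1. The theorem

Let $T$ be an invertible measure-preserving transformation of a probability space $(X,\mathcal B,\mu)$. Ergodicity is not assumed. Functions are complex valued, and $Uf=f\circ T$. For a measurable function $f$, put

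$$d_n(x,y)=d_n^f(x,y)=\frac1n\sum_{i=0}^{n-1}|f(T^ix)-f(T^iy)|.$$

Let $K(n,\varepsilon)$ be the least number of balls $B_n(x,\varepsilon)=\{y:d_n(x,y)<\varepsilon\}$ whose union has measure greater than $1-\varepsilon$.

**Theorem 1** (Yu [11]). *For $f\in L^2(\mu)$ the following are equivalent.*

- **(A)** *$f$ is almost periodic: $\{U^jf:j\in\mathbb Z\}$ is precompact in $L^2$.*
- **(M)** *$f$ is mean equicontinuous: for every $\varepsilon>0$ there are finitely many measurable sets, with union of measure greater than $1-\varepsilon$, such that $\limsup_n d_n(x,y)<\varepsilon$ whenever $x,y$ lie in the same set.*
- **(M⁺)** *The same holds with $\sup_n$ in place of $\limsup_n$.*
- **(B)** *$f$ has bounded complexity: $\sup_nK(n,\varepsilon)<\infty$ for every $\varepsilon>0$.*
- **(B⁻)** *$\liminf_nK(n,\varepsilon)<\infty$ for every $\varepsilon>0$.*

The main theorem of [11] is (A) ⇔ (M) ⇔ (B). Condition (M⁺) also appears there, and (B⁻) is added because it shortens the proof. Section 4 derives the other equivalences proved in [11], including the non-ergodic form of Ferenczi's theorem.

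### Earlier results and proofs

Ferenczi [1] showed that an ergodic system has discrete spectrum exactly when its Hamming complexity is bounded. Versions for averaged metrics are due to Vershik [8], Vershik–Zatitskiy–Petrov [9], Huang–Wang–Ye [5] and Huang–Li–Thouvenot–Xu–Ye [4]. García-Ramos and Marcus [3] proved (A) ⇔ (M) for ergodic measures on compact metric spaces. Yu–Zhang–Zhang [12] treat amenable groups. Recently Li–Yu–Zhong [6] gave a version for individual finite partitions, through precompactness in the Rokhlin metric.

The hard part of Theorem 1 is to deduce (A). I know of two routes to the full statement.

1. Yu [11] passes to a topological model and takes the ergodic decomposition. He applies [3] to the components, then reassembles them by a diagonal argument. The link between (B) and (M) needs a separate argument with the theorems of Birkhoff, Egorov and Lusin.

2. The more direct route is [12, §2], which follows ideas of [9]. It first makes the covers independent of $n$, using the pointwise ergodic theorem on $X\times X$ and the theorems of Egorov and Lusin. It truncates $f$ and transfers the failure of almost periodicity to $f(x)-f(y)$. A net in a finite-dimensional space and the pigeonhole principle then give a set of times of positive density on which the orbit has small diameter. Counting translates of this set gives a contradiction.

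### What is new

The contribution is the proof of (B⁻) ⇒ (A) in Section 3. It replaces all the steps just listed by one estimate and a telescoping identity. The covers may vary arbitrarily with $n$, and $f$ is not truncated. The same argument gives a quantitative statement, Proposition 6, which I have not seen elsewhere.

Producing a compact intertwining operator by averaging is a classical device. It is familiar from the Peter–Weyl theorem and from the use of invariant kernels in the theory of weak mixing (see [2]). Here it is applied to a varying sequence of projections supplied by the covers.

For (A) ⇒ (M⁺) I approximate by eigenfunctions, as in [5, 11, 12]. The only change is to use the maximal inequality, which handles all $n$ at once and removes the need for Egorov's and Lusin's theorems.

## 2. Standard facts

Let $H_{\rm ap}$ be the set of almost periodic functions. It is a closed linear subspace of $L^2$, because $U$ is unitary and total boundedness is preserved by sums and by uniform approximation. We use three textbook facts.

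**(F1)** The Hilbert–Schmidt operators on a Hilbert space are compact and themselves form a Hilbert space. The norm $\|\cdot\|_{\rm HS}$ dominates the operator norm and is invariant under unitary conjugation. An orthogonal projection of rank $k$ has Hilbert–Schmidt norm $\sqrt k$. See [7, §VI.6].

**(F2)** (Maximal inequality; see [10, §1.6].) If $h\in L^1$ and $h^*=\sup_{n\ge1}\frac1n\sum_{i<n}|h\circ T^i|$, then $\mu\{h^*>t\}\le\|h\|_1/t$ for all $t>0$.

**(F3)** $H_{\rm ap}$ is the closed linear span of the eigenfunctions of $U$.

The hard direction uses only (F1). Fact (F3) is quoted in the earlier proofs too. It also follows quickly from Lemma 2, as shown in Section 5.

## 3. Proof of Theorem 1

**Lemma 2.** *Suppose that for infinitely many $n$ we are given an orthogonal projection $P_n$ on $L^2$ of rank at most $k$. Put*

$$Q_n=\frac1n\sum_{i=0}^{n-1}U^{-i}P_nU^i .$$

*There is a compact operator $Q$ with $\|Q\|\le1$ and $QU=UQ$ such that, along a subsequence, $\langle Q_ng,h\rangle\to\langle Qg,h\rangle$ for all $g,h\in L^2$.*

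*Proof.* Since $\|Q_n\|_{\rm HS}\le\sqrt k$, a subsequence converges weakly in the Hilbert space of Hilbert–Schmidt operators. Its limit $Q$ is compact. The maps $S\mapsto\langle Sg,h\rangle$ are continuous linear functionals on that space, which gives the stated convergence. Finally, $\|Q_n\|\le1$ and

$$Q_n-U^{-1}Q_nU=\frac1n\bigl(P_n-U^{-n}P_nU^n\bigr)\longrightarrow0$$

in norm. Hence $\|Q\|\le 1$ and $Q=U^{-1}QU$. ∎

### (B⁻) ⇒ (A)

Fix $\varepsilon>0$, and choose $k$ such that $K(n,\varepsilon)\le k$ for infinitely many $n$. For each such $n$, make the balls disjoint and discard null pieces. This gives at most $k$ disjoint sets $A_1,A_2,\dots$ of positive measure and $d_n$-diameter at most $2\varepsilon$. The rest of the space, $A_0$, has measure less than $\varepsilon$.

Let $P_n$ be the orthogonal projection onto the span of the $1_{A_r}$, $r\ge1$. It replaces a function by its mean on each such $A_r$, and by $0$ on $A_0$. For $x\in A_r$ with $r\geq1$,

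$$\frac1n\sum_{i<n}\bigl|U^if(x)-P_nU^if(x)\bigr|\le\frac1{\mu(A_r)}\int_{A_r}d_n(x,y)\,d\mu(y)\le2\varepsilon .$$

Also $\int_{A_0}|U^if|\,d\mu\le\sqrt\varepsilon\,\|f\|_2$ by Cauchy–Schwarz. Since $U$ preserves the $L^1$ norm,

$$\|f-Q_nf\|_1\le\frac1n\sum_{i<n}\|U^if-P_nU^if\|_1\le2\varepsilon+\sqrt\varepsilon\,\|f\|_2. \tag{1}$$

Take $Q$ from Lemma 2 and put $f_\varepsilon=Qf$. Then $U^jf_\varepsilon=QU^jf$, so the orbit of $f_\varepsilon$ is the image of a bounded set under a compact operator. Thus $f_\varepsilon\in H_{\rm ap}$.

Moreover $\|f_\varepsilon\|_2\le\|f\|_2$, and (1) gives

$$|\langle f-f_\varepsilon,h\rangle|\le\bigl(2\varepsilon+\sqrt\varepsilon\,\|f\|_2\bigr)\|h\|_\infty\qquad(h\in L^\infty).$$

As $L^\infty$ is dense in $L^2$, it follows that $f_\varepsilon\to f$ weakly in $L^2$ when $\varepsilon\to0$. A closed subspace is weakly closed, so $f\in H_{\rm ap}$.

### (A) ⇒ (M⁺)

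Fix $\varepsilon>0$. By (F3), write $f=e_1+\dots+e_m+h$ pointwise, where $Ue_j=\lambda_je_j$ in $L^2$, $|\lambda_j|=1$ and $\|h\|_1<\varepsilon^2/3$.

Let $G$ be the set of $x$ such that $h^*(x)\le\varepsilon/3$ and $e_j(T^ix)=\lambda_j^ie_j(x)$ for all $i\ge0$ and all $j$. By (F2), $\mu(G)>1-\varepsilon$. For $x,y\in G$,

$$\sup_nd_n(x,y)\le\sum_{j=1}^m|e_j(x)-e_j(y)|+\frac{2\varepsilon}3 .$$

Cut $\mathbb C^m$ into countably many cubes of $\ell^1$-diameter less than $\varepsilon/3$. Their preimages in $G$ under $(e_1,\dots,e_m)$ partition $G$. Finitely many of these preimages have total measure greater than $1-\varepsilon$, and they are the sets required by (M⁺).

### The remaining implications

The implications (M⁺) ⇒ (M) and (M⁺) ⇒ (B) ⇒ (B⁻) are immediate.

For (M) ⇒ (B⁻), let $A_1,\dots,A_k$ be nonempty sets as in (M), and pick $x_r\in A_r$. Every point of $\bigcup_rA_r$ lies in $\bigcup_rB_n(x_r,\varepsilon)$ for all large $n$. By Fatou's lemma, the latter union has measure greater than $1-\varepsilon$ for all large $n$. So $K(n,\varepsilon)\le k$ eventually.

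This completes the proof of Theorem 1. ∎

## 4. The other equivalences in Yu's paper

Conditions (M⁺), (M), (B), (B⁻) make sense for any sequence of measurable pseudometrics. Call them *the four conditions*. The implications in the last part of Section 3 hold in that generality: (M⁺) implies all four, and each implies (B⁻).

**Corollary 3** (integrable functions). *For $f\in L^1$ the four conditions are equivalent. They are also equivalent to (B) for the pseudometrics $\hat d_n=\max_{m\le n}d_m$.*

*Proof.* Assume (B⁻). Let $\pi_R$ be the nearest-point projection of $\mathbb C$ onto the disc $\{|z|\le R\}$. It is 1-Lipschitz, so the bounded function $\pi_R\circ f$ satisfies (B⁻) and is therefore almost periodic. Letting $R\to\infty$ and using (F3), we see that $f$ is an $L^1$-limit of finite sums of eigenfunctions. This is all that the proof of (A) ⇒ (M⁺) used.

For the last sentence, (M⁺) implies (B) for $\hat d_n$, which implies (B) for $d_n$. ∎

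For a finite measurable partition $\alpha$, let $H_n^\alpha(x,y)$ be the proportion of $i\in\{0,\dots,n-1\}$ for which $T^ix$ and $T^iy$ lie in different atoms. The system has *discrete spectrum* if $H_{\rm ap}=L^2$.

**Corollary 4** (Ferenczi's theorem without ergodicity). *For each $\alpha$, the four conditions for $(H_n^\alpha)$ are equivalent. They hold for every $\alpha$ if and only if the system has discrete spectrum.*

*Proof.* For $\alpha=\{C_1,\dots,C_l\}$ put $f_\alpha=\sum_jj\,1_{C_j}$. Then $H_n^\alpha\le d_n^{f_\alpha}\le lH_n^\alpha$. By Theorem 1, each condition is equivalent to $f_\alpha\in H_{\rm ap}$. The functions $f_\alpha$ span a dense subspace of $L^2$, since their span contains every indicator function. ∎

**Corollary 5** (topological formulations). *Let $T$ be a homeomorphism of a compact metric space $(X,\rho)$, and let $\mu$ be an invariant Borel probability measure.*

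1. *Each of the four conditions for $\rho_n(x,y)=\frac1n\sum_{i<n}\rho(T^ix,T^iy)$ is equivalent to discrete spectrum.*
2. *Let $(p_n)$ be $(d_n^f)$ or $(\rho_n)$, and let $D=\limsup_np_n$. Then (M) is equivalent to the following: for every $\tau>0$ there is a compact set $Y$ with $\mu(Y)>1-\tau$ on which $D(x,y)\to0$ uniformly as $\rho(x,y)\to0$. The same holds for (M⁺) with $D=\sup_np_n$.*

*Proof.* (1) For any $\eta>0$, choose a finite Borel partition $\alpha$ whose atoms have diameter at most $\eta$. Then $\rho_n\le\eta+\operatorname{diam}(X)H_n^\alpha$. So discrete spectrum gives (M⁺), by Corollary 4.

Conversely, if $f$ is $L$-Lipschitz then $d_n^f\le L\rho_n$. Hence (B⁻) for $\rho_n$ makes every Lipschitz function almost periodic, and these functions are dense in $L^2$.

(2) Given $Y$ for $\tau=\varepsilon$, cut it into finitely many Borel sets of sufficiently small diameter. These are the required sets.

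Conversely, given $\tau$, take for each $j\ge1$ the finite family provided for $\varepsilon=\tau2^{-j}$. Make its members disjoint. By regularity, shrink them to compact sets whose union $Y_j$ still has measure greater than $1-\tau2^{-j}$. Disjoint compact sets are a positive distance apart, so $D(x,y)<\tau2^{-j}$ for all sufficiently close $x,y\in Y_j$. Take $Y=\bigcap_jY_j$. ∎

Finally, $H_{\rm ap}$ is a closed subspace. So Theorem 1 shows that discrete spectrum is equivalent to (M) for every $f$ in any one family with dense span in $L^2$. Taking $L^2$ itself, the indicator functions, or $C(X)$, and using Corollary 5, gives the last theorem of [11].

## 5. Further uses of the lemma

### A proof of (F3)

The operator $Q$ of Lemma 2 is compact and satisfies $0\le Q\le I$, since $0\le Q_n\le I$. Its eigenspaces for nonzero eigenvalues are finite-dimensional and $U$-invariant. Diagonalize $U$ on each of them. The spectral theorem for compact self-adjoint operators then gives

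$$Q=\sum_jq_j\langle\,\cdot\,,u_j\rangle u_j,\qquad0<q_j\le1, \tag{2}$$

where the $u_j$ are orthonormal eigenfunctions of $U$.

Now let $f\in H_{\rm ap}$, and take every $P_n$ to be the projection onto the span of a fixed finite $\varepsilon$-net of its orbit. Then $\|f-Q_nf\|_2\le\varepsilon$, so $\|f-Qf\|_2\le\varepsilon$. By (2), and since $\varepsilon$ is arbitrary, $f$ lies in the closed span of the eigenfunctions. Conversely, every eigenfunction lies in the closed subspace $H_{\rm ap}$. ∎

### From $k$ balls to $k$ eigenfunctions

The next statement needs a bound on the complexity at only one scale.

**Proposition 6.** *Suppose that $|f|\le1$ and that, for some $\varepsilon>0$, we have $K(n,\varepsilon)\le k$ for infinitely many $n$. Then there is a sum $g$ of at most $k$ eigenfunctions with $\|f-g\|_2^2\le3\varepsilon$.*

*Proof.* Use the sets $A_r$ and the operators $P_n,Q_n,Q$ from the proof of (B⁻) ⇒ (A). Let $x_r$ be the centre of the ball from which $A_r$ came. In $L^2$, the function $P_nU^if$ is at least as close to $U^if$ as $\sum_{r\ge1}f(T^ix_r)1_{A_r}$ is. Since $|a-b|^2\le2|a-b|$ on the unit disc,

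$$\begin{aligned}\|f\|_2^2-\langle Q_nf,f\rangle&=\frac1n\sum_{i<n}\|U^if-P_nU^if\|_2^2\\&\le\mu(A_0)+2\sum_{r\ge1}\int_{A_r}d_n(x,x_r)\,d\mu(x)\le3\varepsilon .\end{aligned}$$

Write $Q$ as in (2), and put $a_j=|\langle f,u_j\rangle|^2$. Passing to the limit gives $\sum_jq_ja_j\ge\|f\|_2^2-3\varepsilon$. Every finite sum $\sum_j\langle Q_nu_j,u_j\rangle$ is at most $\operatorname{tr}Q_n\le k$, so $\sum_jq_j\le k$.

Let $J$ index the $k$ largest of the $a_j$, or all of them if there are fewer than $k$. The weights $q_j$ lie in $[0,1]$ and have sum at most $k$, so $\sum_jq_ja_j\le\sum_{j\in J}a_j$. Hence $g=\sum_{j\in J}\langle f,u_j\rangle u_j$ satisfies

$$\|f-g\|_2^2=\|f\|_2^2-\sum_{j\in J}a_j\le3\varepsilon .\qquad∎$$

The number $k$ of eigenfunctions cannot be lowered. For $x\mapsto x+1$ on $\mathbb Z/k\mathbb Z$ and $f=1_{\{0\}}$, we have $K(n,\varepsilon)\le k$ for every $n$ and $\varepsilon$. Yet every sum of fewer than $k$ eigenfunctions is at squared distance at least $1/k^2$ from $f$.

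### Amenable groups

The saving over [12] does not come from restricting to $\mathbb Z$. Let a countable amenable group act on $(X,\mu)$ preserving the measure, and write $U_tf=f\circ t$. Define $d_n$ by averaging over a left Følner sequence $(F_n)$, and put $Q_n=|F_n|^{-1}\sum_{t\in F_n}U_t^{-1}P_nU_t$. The telescoping step in Lemma 2 becomes

$$\|Q_n-U_s^{-1}Q_nU_s\|\le\frac{|sF_n\,\triangle\,F_n|}{|F_n|}\longrightarrow0$$

for each group element $s$. The rest of the proof of (B⁻) ⇒ (A) is unchanged.
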